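\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sign Changes of $L$-functions in Intervals of Length $T^{1/4+\epsilon}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that Hardy's function changes sign $\gg H\log T$ times in every interval $[T,T+H]$ with $T^{1/4+\epsilon}\le H\le T$ and $T$ large. A positive proportion of the zeros of $\zeta$ in each such interval therefore have odd order. Karatsuba obtained this with the exponent $27/82$. Our result is uniform in the conductor for Dirichlet $L$-functions, and it extends to their real linear combinations. For example, the Davenport--Heilbronn function has a positive proportion of its zeros on the critical line in all these intervals. We use the recently proved Riemann hypothesis for Dirichlet $L$-functions, and no estimates for exponential sums.
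\end{abstract}

\maketitle

A theorem about the zeros of $\zeta$ in a long interval usually says nothing about a given short one. Starting from this observation, Fiori \cite{Fiori} showed that even in bounded intervals a positive proportion of the zeros stay away from the edge of the critical strip, and contrasted this with what was known on the critical line.

Since then the Riemann hypothesis has been proved, which settles where the zeros lie. It does not supersede the classical short interval theorems. Those count sign changes, and the Riemann hypothesis does not by itself prevent all the zeros in an interval from being double. Nor does it hold for linear combinations of $L$-functions, whose critical zeros are found through sign changes. We show here that sign changes have the expected order of frequency in every interval longer than the fourth root of the conductor.

We use the following notation.
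\begin{itemize}
\item $\chi$ is a primitive character modulo $q\ge1$, with parity $\mathfrak a\in\{0,1\}$ and root number $\varepsilon_\chi$. The case $q=1$ gives $\zeta$.
\item $Z(t,\chi)=e^{i\vartheta(t)}L(\frac12+it,\chi)$ is Hardy's real valued function, where
\[ \vartheta(t)=\tfrac t2\log\tfrac q\pi+\arg\Gamma\bigl(\tfrac14+\tfrac{\mathfrak a+it}{2}\bigr)-\tfrac12\arg\varepsilon_\chi . \]
\item $S(T,H,g)$ is the number of sign changes of a real analytic function $g$ in $[T,T+H]$. These are its zeros of odd order, each counted once.
\end{itemize}
Our one deep input is the following theorem.
\begin{quote}
\textbf{(RH)} No Dirichlet $L$-function vanishes in the half-plane $\Re(s)>\frac12$.
\end{quote}
It was announced, with a Lean formalization, by Alp\"oge and Claude \cite{Alpoge}; for written accounts see \cite{Liu,Exposition}. A reader who prefers may regard our results as conditional on (RH) for the characters involved.

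The easiest consequence of our work to state is this.

\begin{corollary}\label{cor:main}
For every $\theta>1/4$ there are $c,T_0>0$ such that, for all $T\ge T_0$ and $T^\theta\le H\le T$:
\begin{enumerate}
\item $\zeta$ has at least $cH\log T$ distinct zeros of odd order with ordinate in $[T,T+H]$;
\item the Davenport--Heilbronn function has at least $cH\log T$ distinct zeros on the critical line with ordinate in $[T,T+H]$.
\end{enumerate}
In both cases these are a positive proportion of all zeros with ordinate in the interval.
\end{corollary}

Selberg \cite{Selberg42} proved (1) for $\theta>1/2$, and Karatsuba \cite{Karatsuba84} proved it for $\theta>27/82=0.329\ldots$. Their method evaluates mean squares of $\zeta$ over the interval. Its exponent is therefore tied to that of the error term in the mean square formula, a problem akin to the circle problem on which (RH) is not known to help. We know of no exponent below $0.31$ in the literature. That error term is $\Omega(T^{1/4})$ by Good \cite{Good}, so $1/4$ corresponds to the best bound one could hope to have for it.

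Simple zeros were treated in short intervals by Steuding \cite{Steuding}, and recently by Wang \cite{Wang} following \cite{AlpogeFurman,Lamzouri}. Both need $\theta>1/2$.

As for (2), Selberg obtained a positive proportion for linear combinations in long intervals; see \cite{Rezvyakova} for an account. In short intervals Karatsuba \cite{Karatsuba90} found $H(\log T)^{1/2-\epsilon}$ critical zeros, again for $\theta>27/82$.

Our two main theorems are as follows.

\begin{theorem}[One $L$-function]\label{thm:single}
For every $\theta>1/4$ there are $c,T_0>0$, depending only on $\theta$, with the following property. If $\chi$ is primitive modulo $q$, $T\ge T_0$ and $(qT)^\theta\le H\le T$, then
\[ S(T,H,Z(\cdot,\chi))\ge cH\log(qT). \]
Moreover, $Z(\cdot,\chi)$ takes each sign on a subset of $[T,T+H]$ of measure at least $cH$.
\end{theorem}

Taking $H=T$, a positive proportion of the zeros of any individual $L(s,\chi)$ in $[T,2T]$ have odd order once $T$ is large and $T\ge q^{1/3+\epsilon}$. For $\zeta$ and $H=T$ the statement about measure is due to Gonek and Ivi\'c \cite{GonekIvic}.

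\begin{theorem}[Linear combinations]\label{thm:combination}
Let $\chi_1,\ldots,\chi_J$ be distinct primitive characters, let $b_1,\ldots,b_J$ be non-zero real numbers, and put $\mathcal Z(t)=\sum_j b_jZ(t,\chi_j)$. For every $\theta>1/4$ there are $c,T_0>0$, depending on $\theta$ and $\mathcal Z$, such that
\[ S(T,H,\mathcal Z)\ge cH\log T \qquad (T\ge T_0,\ T^\theta\le H\le T). \]
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) is Theorem~\ref{thm:single} with $q=1$. The Davenport--Heilbronn function is a constant multiple of $\varepsilon_\chi^{-1/2}L(s,\chi)+\varepsilon_\chi^{1/2}L(s,\bar\chi)$, where $\chi$ is a complex character modulo $5$. On the critical line its modulus is a constant multiple of $|Z(t,\chi)\pm Z(t,\bar\chi)|$, so Theorem~\ref{thm:combination} gives (2). By Jensen's formula, both functions have $O(H\log T)$ zeros with ordinate in the interval.
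\end{proof}

The idea is to study $\zeta^{1/2}$ in place of $\zeta$. Wherever $Z$ keeps its sign, $\zeta^{1/2}$ satisfies a functional equation of conductor $T^{1/2}$. This equation exchanges the terms of its Dirichlet series near $T^{1/4-x}$ with those near $T^{1/4+x}$. If $H\ge T^{1/4+\epsilon}$ and $x$ is small, we can compute the mean squares of both pieces, and they are different. One may view this as a local form of the fact that no $L$-function has degree $1/2$ (see \cite{ConreyGhosh}). The work lies in showing that $o(H\log T)$ sign changes cannot account for the difference.

The argument is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:root} bounds the square root by a short Dirichlet polynomial and proves the local functional equation.
\item Section~\ref{sec:meansquares} computes the two mean squares after mollification, and shows that they are not concentrated on sets of small measure.
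\item Sections~\ref{sec:detect} and \ref{sec:combination} prove Theorems~\ref{thm:single} and \ref{thm:combination}.
\item Appendix~\ref{sec:appendix} derives the standard consequences of the explicit formula that we use.
\end{itemize}

Several questions remain. Unlike \cite{Fiori}, we have not made the constants explicit. The method does not distinguish simple zeros from other zeros of odd order. Finally, the results should hold for every $\theta>0$, but for $\theta\le1/4$ the longer of our two pieces is out of reach of the mean value theorem.

\subsection*{AI Use Declaration}
The results and proofs in this article were produced by an AI system (Claude). They have not been formalized.

\section{The square root of an $L$-function}\label{sec:root}

Decreasing $\theta$ only strengthens our theorems, so we take $\theta=\frac14+5\omega$ with $0<\omega\le\frac1{60}$. We write
\[ Q=qT,\qquad \LL=\log Q,\qquad x_n=\frac{\log n}{\LL},\qquad t_u=t+\frac u\LL,\qquad Z(t)=Z(t,\chi). \]
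We assume that $T$ is large and that $Q^\theta\le H\le T$. In particular $Q\le T^4$.

The symbols $\PP$, $\EE$ and $\|\cdot\|_k$ refer to the uniform probability measure on $t\in[T,T+H]$. Outside Section~\ref{sec:combination} and Lemma~\ref{lem:logL}, implied constants are independent of $\chi$, $T$ and $H$, and $o(1)$ tends to zero as $T\to\infty$, uniformly in $\chi$ and $H$.

We use the mean value theorem of Montgomery and Vaughan \cite{MV} in the polarized form
\begin{equation}\label{eq:mv}
\EE\Bigl[\sum_{n\le N}a_nn^{-it}\,\overline{\sum_{n\le N}a'_nn^{-it}}\Bigr]=\sum_{n\le N}a_n\overline{a'_n}+O\Bigl(\frac NH\|a\|_{\ell^2}\|a'\|_{\ell^2}\Bigr).
\end{equation}

Let $r(s)=(s-1)/s$ if $q=1$, and $r(s)=1$ otherwise. By (RH), the function $r(s)L(s,\chi)$ has a holomorphic square root $F(s)$ in $\Re(s)>\frac12$, which we normalize by $F(+\infty)=1$. It extends continuously to $\Re(s)\ge\frac12$, where partial summation gives $F(s)\ll(q|s|)^{1/2}$. Put $f(\tau)=F(\frac12+i\tau)$. For $t\in[T,T+H]$ and all real $u$ we have
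\begin{equation}\label{eq:trivial}
f(t_u)\ll \bigl(Q(1+|u|)\bigr)^{1/2},\qquad\text{which is}\quad \ll|u|^{5/2}\quad\text{when }|u|\ge T/2 .
\end{equation}

For a Schwartz function $W$ define
\[ K_W(u)=\frac1{2\pi}\int_\RR W(x)e^{iux}\,dx,\qquad f_W(\tau)=\int_\RR K_W(u)f\Bigl(\tau+\frac u\LL\Bigr)du. \]
Since $K_W*K_{W'}=K_{WW'}$, we have $(f_W)_{W'}=f_{WW'}$. Let $d_\kappa(n)$ be the coefficients of $\zeta(s)^\kappa$, so that $|d_{\pm1/2}(n)|\le1$. For $W$ of compact support put
\[ D_W(\tau)=\sum_n\frac{d_{1/2}(n)\chi(n)}{n^{1/2+i\tau}}\,W(x_n). \]

\begin{lemma}\label{lem:filter}
Let $T/2\le\tau\le3T$.
\begin{enumerate}
\item If $W$ is smooth and supported in $[-2,\frac13]$, then $f_W(\tau)=D_W(\tau)+O_W(Q^{-1/2})$.
\item If $a>0$ and $W$ is a Schwartz function with $W(x)=e^{-ax}$ for $x\ge0$, then $f_W(\tau)=F(\frac12+\frac a\LL+i\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the function $K_W$ is entire, and $K_W(u-iy)\ll e^{y/3}(1+|u|)^{-3}$ for $y\ge0$. Move the integral to $\Im(u)=-\LL$. Then $F$ is evaluated on $\Re(s)=\frac32$, where
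\[ F(s)=r(s)^{1/2}\sum_n d_{1/2}(n)\chi(n)n^{-s}. \]
If $q>1$, termwise integration gives exactly $D_W(\tau)$. If $q=1$, then $r(s)^{1/2}=1+O(1/|s|)$, which produces an error $O(Q^{1/3}/T)=O(Q^{-2/3})$.

For (2), let $\epsilon>0$. The function $F_\epsilon(s)=F(s)(1+\epsilon s)^{-2}$ lies in the Hardy space $H^2$ of $\Re(s)>\frac12$. By the Paley--Wiener theorem, $F_\epsilon(\frac12+z)=\int_0^\infty\varphi(y)e^{-zy}dy$ with $\varphi\in L^2$. Plancherel's theorem gives
\[ \int_\RR K_W(u)F_\epsilon\bigl(\tfrac12+i\tau+\tfrac{iu}\LL\bigr)du=\int_0^\infty\varphi(y)e^{-i\tau y}W\bigl(\tfrac y\LL\bigr)dy=F_\epsilon\bigl(\tfrac12+\tfrac a\LL+i\tau\bigr). \]
Now let $\epsilon\to0$ and use dominated convergence.
\end{proof}

We fix three real smooth weights, depending only on $\theta$:
\begin{itemize}
\item $W_0$ is supported in $[-2,\frac14+2\omega]$ and equals $1$ on $[-1,\frac14+\omega]$;
\item $W_1$ is supported in $[\frac14-2\omega,\frac14-\omega]$ and is not identically zero;
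\item $W_2(x)=W_1(\frac12-x)$.
\end{itemize}
We abbreviate $D_{W_j}$ to $D_j$.

\subsection{Bounding the square root by a short polynomial}

Define
\[ f^*(t)=\sup_{u\in\RR}\frac{|f(t_u)|}{(1+|u|)^5}, \]
which is finite by \eqref{eq:trivial}. The next result is a pointwise relative of the convexity argument used for fractional moments by Heath-Brown \cite{HeathBrown}, following Ramachandra.

\begin{proposition}\label{prop:pointwise}
For $t\in[T,T+H]$ we have
\[ f^*(t)\ll\int_\RR\frac{|D_0(t_v)|}{(1+|v|)^5}\,dv+Q^{-3/8}. \]
\end{proposition}
\begin{proof}
Let $s=\sigma+i\tau$ with $\frac12<\sigma\le\frac32$ and $T/2\le\tau\le3T$. The Hadamard factorization, Stirling's formula and (RH) give
\[ 2\Re\frac{F'}F(s)=\sum_\rho\Re\frac1{s-\rho}-\frac\LL2+O(1)\ge-\frac\LL2-O(1). \]
Integrating in $\sigma$, we find for $1\le a\le\LL$ that
\begin{equation}\label{eq:monotone}
|f(\tau)|\ll e^{a/4}\bigl|F\bigl(\tfrac12+\tfrac a\LL+i\tau\bigr)\bigr|,
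\end{equation}
with an absolute constant.

Let $A(x)$ be $e^{-ax}$ times a fixed smooth function which vanishes for $x\le-1$ and equals $1$ for $x\ge0$. Put $B=A(1-W_0)$. Then $B$ is supported in $[\frac14+\omega,\infty)$. Integrating by parts up to seven times gives
\[ \int_\RR|K_B(v)|(1+|v|)^5dv\ll a^7e^{-a(1/4+\omega)}, \]
with a constant independent of $a$.

Suppose $|u|\le T/2$. By Lemma~\ref{lem:filter}(2), \eqref{eq:monotone} and the inequality $1+|u+v|\le(1+|u|)(1+|v|)$,
\[ |f(t_u)|\le Ce^{a/4}\,|(f_{W_0})_A(t_u)|+Ca^7e^{-a\omega}(1+|u|)^5f^*(t), \]
where $C$ is independent of $a$. Fix $a$ so large that $Ca^7e^{-a\omega}\le\frac12$. We also have
\[ K_A(v-u)\ll(1+|v-u|)^{-5}\le(1+|u|)^5(1+|v|)^{-5}. \]
Using \eqref{eq:trivial} for $|u|>T/2$, we conclude that
\[ f^*(t)\le\tfrac12f^*(t)+O\Bigl(\int_\RR\frac{|f_{W_0}(t_v)|}{(1+|v|)^5}\,dv+T^{-5/2}\Bigr). \]
The bound \eqref{eq:trivial} also holds for $f_{W_0}$, so the range $|v|>T/2$ contributes $O(T^{-3/2})=O(Q^{-3/8})$. In the remaining range we apply Lemma~\ref{lem:filter}(1).
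\end{proof}

\subsection{The local functional equation}

We measure how far $Z$ is from having constant sign near $t$ by
\[ \Omega(t)=\int_{\{u\,:\,Z(t)Z(t_u)<0\}}\frac{du}{(1+|u|)^3}. \]

\begin{proposition}\label{prop:reflection}
If $t\in[T,T+H]$ and $Z(t)\neq0$, then
\[ \bigl||D_1(t)|-|D_2(t)|\bigr|\ll f^*(t)\bigl(\Omega(t)+\LL^{-1}\bigr)+Q^{-1/2}. \]
\end{proposition}
\begin{proof}
As $|r|=1$ on the critical line, we can write $Z(\tau)=e^{i\Theta(\tau)}f(\tau)^2$ with $\Theta$ real and smooth. By Stirling's formula, $\Theta'(\tau)=\frac12\LL+O(1)$ on $[T/2,3T]$. Since also $Z=\sgn(Z)f\bar f$, we obtain
\[ \overline{f(\tau)}=\sgn(Z(\tau))\,e^{i\Theta(\tau)}f(\tau). \]
The definition of $W_2$ gives $\overline{K_{W_2}(u)}=e^{-iu/2}K_{W_1}(u)$. Therefore
\[ \sgn(Z(t))\,e^{-i\Theta(t)}\,\overline{f_{W_2}(t)}=\int_\RR K_{W_1}(u)\,m(t,u)f(t_u)\,du, \]
where
\[ m(t,u)=\sgn\bigl(Z(t)Z(t_u)\bigr)\,e^{i(\Theta(t_u)-\Theta(t)-u/2)}. \]
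Always $|m-1|\le2$. If $Z(t)Z(t_u)>0$ then $m-1\ll|u|/\LL$. This follows from the estimate for $\Theta'$ when $|u|\le\LL$, and is trivial otherwise.

Now subtract the integral defining $f_{W_1}(t)$, and use $|f(t_u)|\le(1+|u|)^5f^*(t)$ together with $K_{W_1}(u)\ll(1+|u|)^{-8}$. This gives
\[ \bigl||f_{W_1}(t)|-|f_{W_2}(t)|\bigr|\ll f^*(t)\bigl(\Omega(t)+\LL^{-1}\bigr), \]
and Lemma~\ref{lem:filter}(1) completes the proof.
\end{proof}

\section{Mollified mean squares}\label{sec:meansquares}

The mean squares of $D_1$ and $D_2$ are expected to come from rare large values. We remove these with a smooth form of Selberg's mollifier \cite{Selberg42}. Fix a real smooth $V_0$, supported in $[-1,1]$, with $V_0(0)=1$. For a constant $0<\eta\le\omega$, to be chosen in terms of $\theta$, put
\[ V(x)=V_0(x/\eta),\qquad M(t)=\sum_n\frac{d_{-1/2}(n)\chi(n)}{n^{1/2+it}}\,V(x_n),\qquad X_j(t)=D_j(t)M(t). \]
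Then $M\ll Q^\omega$, and $X_j$ has length at most $Q^{1/4+3\omega}\le HQ^{-2\omega}$.

As is usual with smooth sieve weights, we separate variables by Laplace inversion. Write $\widetilde W(z)=\int W(x)e^{zx}dx$, which decays rapidly on vertical lines. Then
\[ D_j(t_v)M(t)=\sum_nc_{j,v}(n)\chi(n)n^{-1/2-it}, \]
where
\begin{equation}\label{eq:coeff}
c_{j,v}(n)=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1/\eta)}\widetilde W_j(z)\widetilde V(w)\,g_{z+iv,w}(n)\,dw\,dz
\end{equation}
and $g_{z,w}$ is the multiplicative function
\[ g_{z,w}(n)=\sum_{ab=n}d_{1/2}(a)\,d_{-1/2}(b)\,a^{-z/\LL}b^{-w/\LL}. \]

For $\Re(z),\Re(w)\ge1$ put $R=2+|z-w|$ and
\begin{equation}\label{eq:ep}
e_p=|e^{-zx_p}-e^{-wx_p}|\le e^{-x_p}\min(2,Rx_p).
\end{equation}
Let $h$ be the multiplicative function with $h(p^k)=k^2e_p$.

\begin{lemma}\label{lem:coeff}
We have $|g_{z,w}(n)|\le h(n)$ and $\sum_nh(n)^2/n\ll R^4$. Consequently
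\begin{equation}\label{eq:tight}
\EE\bigl[f^*|M|\bigr]\ll1 .
\end{equation}
\end{lemma}
\begin{proof}
For $k\ge1$ we have $g_{z,z}(p^k)=0$. Comparing $g_{z,w}(p^k)$ with this sum term by term gives $|g_{z,w}(p^k)|\le\sum_{l\le k}le_p\le k^2e_p$.

Next, split the primes at $x_p=1/R$. By \eqref{eq:ep} and Mertens' estimates, $\sum_pe_p^2/p\le4\log R+O(1)$. The Euler product now gives the second claim.

By \eqref{eq:mv}, \eqref{eq:coeff} and Minkowski's inequality, it follows that $\|D_0(t_v)M(t)\|_2\ll(1+|v|)^2$. With Proposition~\ref{prop:pointwise} this proves \eqref{eq:tight}.
\end{proof}

\subsection{The two mean squares differ}

\begin{proposition}\label{prop:meansquare}
If $\eta$ is small enough in terms of $\theta$, there are constants $I_1>I_2>0$, independent of $\chi$, such that
\[ \EE|X_j|^2=I_j+o(1)\qquad(j=1,2). \]
\end{proposition}
\begin{proof}
The coefficients $c_{j,0}(n)$ are real, so \eqref{eq:mv} gives
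\[ \EE|X_j|^2=(1+o(1))\sum_{(n,q)=1}\frac{c_{j,0}(n)^2}n . \]
Inserting \eqref{eq:coeff} twice leads to the sum
\[ G=\sum_{(n,q)=1}\frac{g_{z,w}(n)g_{z',w'}(n)}n=\prod_{p\nmid q}\Bigl(1+\frac{g_{z,w}(p)g_{z',w'}(p)}p+O\Bigl(\frac{e_pe'_p}{p^2}\Bigr)\Bigr). \]
Here $e_p'$ and $R'$ are formed with $z'$ and $w'$. Lemma~\ref{lem:coeff} gives $G\ll R^2R'^2$, so by dominated convergence it suffices to find the limit of $G$ for fixed $z,w,z',w'$.

In that case $e_pe_p'\ll(\log p)^2/\LL^2$. Hence the error terms contribute $O(\LL^{-2})$ to $\log G$. Restoring the primes dividing $q$ changes $\log G$ by $O(\LL^{-2}\log q)=o(1)$. Since $g_{z,w}(p)=\frac12(e^{-zx_p}-e^{-wx_p})$, Mertens' theorem yields
\[ \log G\longrightarrow\frac14\int_0^\infty(e^{-zx}-e^{-wx})(e^{-z'x}-e^{-w'x})\frac{dx}x . \]
By Frullani's formula, with principal branches throughout,
\[ G\longrightarrow\frac{(z+w')^{1/4}(w+z')^{1/4}}{(z+z')^{1/4}(w+w')^{1/4}} . \]
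Replace $w,w'$ by $w/\eta,w'/\eta$. We obtain $\EE|X_j|^2=I_j+o(1)$, where
\[ \eta^{1/4}I_j=\iiiint\widetilde W_j(z)\widetilde W_j(z')\widetilde V_0(w)\widetilde V_0(w')\,\frac{(\eta z+w')^{1/4}(w+\eta z')^{1/4}}{(z+z')^{1/4}(w+w')^{1/4}}\,\frac{dz\,dz'\,dw\,dw'}{(2\pi i)^4} \]
and all four variables have real part $1$.

Now let $\eta\to0$. By dominated convergence the integral tends to a product of two double integrals. Using $s^{-1/4}=\Gamma(\frac14)^{-1}\int_0^\infty e^{-sx}x^{-3/4}dx$, we find
\[ \eta^{1/4}I_j\longrightarrow\frac1{\Gamma(\frac14)^2}\int_0^\infty U(x)^2x^{-3/4}dx\int_0^\infty W_j(x)^2x^{-3/4}dx, \]
where
\[ U(x)=\frac1{2\pi i}\int_{(1)}\widetilde V_0(w)\,w^{1/4}e^{-wx}\,dw . \]
The function $U$ is real. It is not zero, because $\int_0^\infty U(x)x^{-3/4}dx=\Gamma(\frac14)V_0(0)$. Finally, $x<\frac12-x$ on the support of $W_1$, so
\[ \int W_1(x)^2x^{-3/4}dx>\int W_1(x)^2(\tfrac12-x)^{-3/4}dx=\int W_2(x)^2x^{-3/4}dx>0 .\qedhere \]
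\end{proof}

We fix such an $\eta$ from now on.

\begin{remark}
For $\zeta^2$, whose zeros all have even order, the same computation has the power $1$ in place of $\frac14$. The weight $x^{-3/4}$ becomes constant and the two limits agree, as they must.
\end{remark}

\subsection{Removing the small primes}

We must show that sets of small measure contribute little to $\EE|X_j|^2$. The polynomial $X_j^2$ is too long for \eqref{eq:mv}. Instead we approximate $X_j$ by expressions of bounded degree in smooth sums over primes. By (RH), these sums are controlled by the number of zeros near $t$.

\begin{proposition}\label{prop:rough}
Let $j\in\{1,2\}$ and $0<\delta<\frac1{10}$. There is a Dirichlet polynomial $X_j^\delta$, supported on integers $n\le HQ^{-2\omega}$ with no prime factor $p\le Q^\delta$, such that
\[ \|X_j-X_j^\delta\|_2\ll\delta+\LL^{-1}\qquad\text{and}\qquad\|X_j^\delta\|_4\ll_\delta1 . \]
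The first implied constant is independent of $\delta$.
\end{proposition}
\begin{proof}
Choose a smooth $\phi$ with $0\le\phi\le1$ which is supported in $(\delta,1)$ and equals $1$ on $[2\delta,\frac12]$. Let $g^\delta_{z,w}$ be the multiplicative function with
\[ g^\delta_{z,w}(p^k)=\frac{\bigl(\phi(x_p)g_{z,w}(p)\bigr)^k}{k!}. \]
Define $c^\delta(n)$ by \eqref{eq:coeff}, with $v=0$ and with $g^\delta$ in place of $g$. Put
\[ X_j^\delta(t)=\sum_n c^\delta(n)\chi(n)n^{-1/2-it}. \]

Let $\alpha_\pm$ be the multiplicative functions with $\alpha_\pm(p^k)=(\pm\phi(x_p)/2)^k/k!$. The binomial theorem shows that
\[ c^\delta(n)=\sum_{ab=n}\alpha_+(a)\,\alpha_-(b)\,W_j(x_a)V(x_b). \]
This proves the claim about the support.

We have $|g^\delta_{z,w}|\le h$. For $n\le Q^{1/2}$ we also have $g_{z,w}(n)=g^\delta_{z,w}(n)$, unless $n$ has a prime factor $p\le Q^{2\delta}$ or is not squarefree. Hence, by \eqref{eq:ep} and Lemma~\ref{lem:coeff},
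\begin{align*}
\sum_{n\le Q^{1/2}}\frac{|g_{z,w}(n)-g^\delta_{z,w}(n)|^2}n&\le4\Bigl(\sum_{p\le Q^{2\delta}}\frac{e_p^2}p+\sum_p\sum_{k\ge2}\frac{k^4e_p^2}{p^k}\Bigr)\sum_n\frac{h(n)^2}n\\
&\ll(\delta^2+\LL^{-2})R^6 .
\end{align*}
Both polynomials have length less than $Q^{1/2}$. So \eqref{eq:mv} and Minkowski's inequality give the first estimate.

For the second, put
\[ P(z)=\sum_p\phi(x_p)e^{-zx_p}\chi(p)p^{-1/2-it}. \]
Every $n$ in the support of $c^\delta$ has at most $1/\delta$ prime factors, counted with multiplicity. Sorting the terms by this number gives
\[ X_j^\delta(t)=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1/\eta)}\widetilde W_j(z)\widetilde V(w)\sum_{0\le k\le1/\delta}\frac{(P(z)-P(w))^k}{2^kk!}\,dw\,dz . \]
By Lemma~\ref{lem:primesum} we have $P(z)\ll_\delta|z|^2(1+\nu(t))$, where $\nu$ is a local count of zeros with bounded moments of every order. Thus $X_j^\delta\ll_\delta(1+\nu)^{1/\delta}$, and the second estimate follows.
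\end{proof}

\section{Detecting sign changes}\label{sec:detect}

For Theorem~\ref{thm:combination} we shall need sign changes inside a prescribed subset of the interval. Consider a sequence of triples $(\chi,T,H)$ as above, with $T\to\infty$, together with measurable sets $E\subset[T,T+H]$. We call the sets $E$ \emph{unbiased} if there is a constant $\kappa>0$ such that
\[ \EE\bigl[1_E|X_j^\delta|^2\bigr]=\kappa\,\EE|X_j^\delta|^2+o(1) \]
for $j=1,2$ and every fixed $\delta\in(0,\frac1{10})$. The whole interval is unbiased, with $\kappa=1$.

\begin{proposition}\label{prop:key}
If the sets $E$ are unbiased, then $\liminf\EE[1_E\Omega]>0$.
\end{proposition}
\begin{proof}
Propositions~\ref{prop:meansquare} and \ref{prop:rough} give $\|1_EX_j\|_2=\sqrt{\kappa I_j}+O(\delta)+o(1)$ for every $\delta$. Hence
\begin{equation}\label{eq:limits}
\|1_EX_j\|_2\longrightarrow\sqrt{\kappa I_j}\qquad(j=1,2).
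\end{equation}

Suppose that $\EE[1_E\Omega]\to0$ along a subsequence, and put
\[ \Delta=1_E\max(|X_1|-|X_2|,0). \]
By Proposition~\ref{prop:reflection}, for almost every $t$,
\[ \Delta\ll f^*|M|\,\bigl(1_E\Omega+\LL^{-1}\bigr)+Q^{-1/4}. \]
The factor $f^*|M|$ has bounded mean by \eqref{eq:tight}, and the other factor tends to zero in probability. So $\Delta\to0$ in probability.

We also have $\Delta\le|X_1|$. For any $\lambda>0$, H\"older's inequality therefore gives
\[ \|\Delta\|_2\le\lambda+\|X_1-X_1^\delta\|_2+\|X_1^\delta\|_4\,\PP(\Delta>\lambda)^{1/4}. \]
By Proposition~\ref{prop:rough} the right side is $\lambda+O(\delta)+o(1)$. As $\lambda$ and $\delta$ are arbitrary, $\|\Delta\|_2\to0$.

Since $1_E|X_1|\le1_E|X_2|+\Delta$, it follows from \eqref{eq:limits} that $I_1\le I_2$. This contradicts Proposition~\ref{prop:meansquare}.
\end{proof}

Let $g$ be real analytic. If $g(t)g(t_u)<0$, then either $t_u\notin[T,T+H]$, or a sign change of $g$ in $[T,T+H]$ lies between $t$ and $t_u$. Hence
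\begin{equation}\label{eq:count}
\PP\bigl(g(t)g(t_u)<0\bigr)\le\frac{S(T,H,g)+1}{H\LL}\,|u| .
\end{equation}
We also note that $\int_\RR(1+|u|)^{-3}du=\int_\RR|u|(1+|u|)^{-3}du=1$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Apply Proposition~\ref{prop:key} with $E=[T,T+H]$. Since it holds along every sequence, there are $c_1,T_1>0$, depending only on $\theta$, such that $\EE\,\Omega\ge c_1$ whenever $T\ge T_1$. On the other hand, \eqref{eq:count} gives
\[ \EE\,\Omega\le\frac{S(T,H,Z)+1}{H\LL}. \]
This proves the first claim.

For the second, fix either sign. If $Z(t)Z(t_u)<0$, then $\pm Z$ is positive at $t$ or at $t_u$. Thus
\[ \PP\bigl(Z(t)Z(t_u)<0\bigr)\le2\,\PP(\pm Z>0)+\frac{|u|}{H\LL}, \]
and so $c_1\le2\,\PP(\pm Z>0)+o(1)$.
\end{proof}

\section{Linear combinations}\label{sec:combination}

We use the observation of Bombieri and Hejhal \cite{BombieriHejhal}, also exploited by Selberg, that one term of a linear combination usually dominates the others over many consecutive zeros.

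In this section the characters and coefficients are fixed, and constants may depend on them. After decreasing $\theta$ slightly, we may assume that the standing hypotheses of Section~\ref{sec:root} hold for every $\chi_j$. We apply the preceding sections with $\chi=\chi_1$. Put
\[ y=T^{1/\log\log T},\qquad \Sigma=\bigl(\tfrac12\log\log T\bigr)^{1/2},\qquad Y_j(t)=\frac1\Sigma\,\Re\sum_{p\le y}\frac{\chi_j(p)}{p^{1/2+it}}, \]
and
\[ E=\{t\in[T,T+H]: Y_1(t)>1\ \text{ and }\ Y_j(t)<0\text{ for }2\le j\le J\}. \]

\begin{lemma}\label{lem:unbiased}
Along any sequence with $T\to\infty$, the sets $E$ are unbiased.
\end{lemma}
\begin{proof}
Let $X$ be $X_1^\delta$ or $X_2^\delta$, and let $\Pi$ be a fixed monomial in $J$ variables. Then $\Pi(Y_1,\ldots,Y_J)$ is a sum of $O(1)$ products $A\bar B$. Here $A$ and $B$ are Dirichlet polynomials supported on integers with no prime factor above $y$. Their lengths, and the $\ell^1$ norms of their coefficients, are at most $T^{o(1)}$.

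Apply \eqref{eq:mv} to $XA$ and $XB$. The error term is $O(T^{-\omega})$. The diagonal term factors, because $X$ involves only primes $p>Q^\delta>y$. We obtain
\[ \EE\bigl[|X|^2\,\Pi(Y_1,\ldots,Y_J)\bigr]=\bigl(\EE|X|^2+o(1)\bigr)\,\mu_\Pi+o(1), \]
where $\mu_\Pi$ is the expectation of $\Pi(Y_1,\ldots,Y_J)$ when the $p^{-it}$ are replaced by independent uniform variables on the unit circle.

In this random model the $Y_j$ have mean zero. As the characters are distinct and primitive, their covariances are
\[ \frac1{2\Sigma^2}\sum_{p\le y}\frac{\Re\bigl(\chi_j(p)\bar\chi_k(p)\bigr)}p=1_{j=k}+o(1). \]
Their joint cumulants of order $l\ge3$ are $O_l(\Sigma^{-l})$. Hence $\mu_\Pi$ tends to the corresponding moment of a standard Gaussian vector in $\RR^J$.

Now $\EE|X|^2$ is bounded. We apply the method of moments to the distribution of $(Y_1,\ldots,Y_J)$ under $|X|^2d\PP$, along subsequences on which $\EE|X|^2$ converges. This gives the claim with $\kappa=2^{1-J}(2\pi)^{-1/2}\int_1^\infty e^{-x^2/2}dx$.
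\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:combination}]
Take any sequence of pairs $(T,H)$ as in the theorem, with $T\to\infty$, and fix $u\in\RR$. By Lemma~\ref{lem:logL} and Markov's inequality, with probability $1-o(1)$ we have
\[ \bigl|\log|Z(\tau,\chi_j)|-\Sigma Y_j(t)\bigr|\le\Sigma/4 \]
for all $j$ and for both $\tau=t$ and $\tau=t_u$.

If in addition $t\in E$, then $|Z(\tau,\chi_1)|\ge e^{\Sigma/2}|Z(\tau,\chi_j)|$ for every $j\ge2$. For large $T$ it follows that $\mathcal Z$ has the sign of $b_1Z(\cdot,\chi_1)$ at both points. Thus
\[ \PP\bigl(t\in E,\ Z(t,\chi_1)Z(t_u,\chi_1)<0\bigr)\le\PP\bigl(\mathcal Z(t)\mathcal Z(t_u)<0\bigr)+o(1). \]
Integrate against $(1+|u|)^{-3}$. By \eqref{eq:count} and dominated convergence,
\[ \EE[1_E\Omega]\le\frac{S(T,H,\mathcal Z)+1}{H\LL}+o(1). \]
Lemma~\ref{lem:unbiased} and Proposition~\ref{prop:key} now give $\liminf S(T,H,\mathcal Z)/(H\log T)>0$. As the sequence was arbitrary, the theorem follows.
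\end{proof}

\appendix
\section{Explicit formulae}\label{sec:appendix}

The two lemmas below are of a type going back to Selberg \cite{Selberg44}; for the second compare also \cite{BombieriHejhal,GHK}. We include proofs because we need them for Dirichlet $L$-functions in short intervals.

We keep the conventions of Section~\ref{sec:root}. We write $\frac12+i\gamma$ for the non-trivial zeros of $L(s,\chi)$, repeated according to multiplicity. Each interval $[\tau,\tau+1]$ contains $O(\log(q(|\tau|+2)))$ of the ordinates $\gamma$. Put
\[ \nu(t)=\sum_\gamma\frac1{1+\LL^2(\gamma-t)^2}. \]

\begin{lemma}\label{lem:primesum}
For every $k\ge1$ we have $\|\nu\|_k\ll_k1$. If $\phi$ is smooth with compact support in $(0,1)$, $\Re(z)\ge1$ and $t\in[T,T+H]$, then
\[ \sum_p\frac{\chi(p)}{p^{1/2+it}}\,\phi(x_p)e^{-zx_p}\ll_\phi|z|^2\bigl(1+\nu(t)\bigr). \]
\end{lemma}
\begin{proof}
Let $\psi$ be smooth and supported in $[-1,1]$, and let $\hat\psi(\xi)=\int\psi(x)e^{i\xi x}dx$. For real $\xi$ we have $\hat\psi(\xi)\ll\|\psi\|_{C^2}(1+\xi^2)^{-1}$. For $T/2\le\tau\le3T$, Weil's explicit formula \cite[Theorem~5.12]{IK} gives
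\begin{equation}\label{eq:weil}
\sum_\gamma\hat\psi\bigl(\LL(\gamma-\tau)\bigr)=-\sum_p\frac{x_p}{\sqrt p}\Bigl(\frac{\chi(p)}{p^{i\tau}}\psi(x_p)+\frac{\bar\chi(p)}{p^{-i\tau}}\psi(-x_p)\Bigr)+O(\|\psi\|_{C^2}).
\end{equation}
Indeed, apart from the factor $\|\psi\|_{C^2}$, the omitted terms are bounded as follows:
\begin{itemize}
\item the conductor and the gamma factor give $\ll\int_\RR\frac{\log(q(|v|+2))}{1+\LL^2(v-\tau)^2}\,dv\ll1$;
\item the higher prime powers give $\ll\LL^{-1}\sum_{p\le Q}\frac{\log p}p\ll1$;
\item when $q=1$, the pole gives $\ll T^{1/2}T^{-2}$.
\end{itemize}
Taking $\psi(x)=\phi(x)e^{-zx}/x$ proves the second claim.

For the first we may assume that $k=2l$ is an even integer. Choose $\psi$ real, even and supported in $[-\frac1{4l},\frac1{4l}]$, with $\hat\psi\ge0$ on $\RR$ and $\hat\psi\ge1$ on $[-1,1]$. Let $n(\tau)$ count the zeros with $|\gamma-\tau|\le1/\LL$. By \eqref{eq:weil},
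\[ n(\tau)\ll_l1+\Bigl|\sum_{p\le Q^{1/(4l)}}a_pp^{-i\tau}\Bigr|,\qquad\text{where}\quad\sum_p|a_p|^2\ll_l1 . \]
The $l$th power of this polynomial has length at most $H$, and the squared $\ell^2$ norm of its coefficients is at most $l!\,(\sum|a_p|^2)^l$. So \eqref{eq:mv} gives $\|n(t_m)\|_{2l}\ll_l1$ for all integers $|m|\le\LL+1$.

The zeros with $|\gamma-t|>1$ contribute $O(1/\LL)$ to $\nu(t)$. Hence
\[ \nu(t)\ll1+\sum_{|m|\le\LL+1}\frac{n(t_m)}{1+m^2}, \]
and Minkowski's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:logL}
Let $\chi$ be fixed and $y=T^{1/\log\log T}$. For real $v$ with $|v|\le1/\log y$,
\[ \EE\,\Bigl|\log|Z(t+v,\chi)|-\Re\sum_{p\le y}\frac{\chi(p)}{p^{1/2+it}}\Bigr|\ll(\log\log\log T)^{1/2}. \]
\end{lemma}
\begin{proof}
Let $\phi$ be smooth, equal to $1$ on $(-\infty,\frac18]$ and to $0$ on $[\frac14,\infty)$. Put $\Phi(z)=-\int\phi'(x)e^{zx}dx$. Then $\Phi$ is entire, $\Phi(0)=1$, and
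\[ \Phi(z)\ll\frac{\max(e^{\Re(z)/8},e^{\Re(z)/4})}{(1+|z|)^2},\qquad\phi(x)=\frac1{2\pi i}\int_{(1)}\Phi(z)e^{-zx}\,\frac{dz}z . \]
Let $s=\sigma+i\tau$, where $\sigma\ge\frac12$ and $\tau\in[T/2,3T]$ is not an ordinate. Inserting this integral and moving the contour to the left gives
\[ \sum_n\frac{\Lambda(n)\chi(n)}{n^s}\phi(x_n)=-\frac{L'}L(s,\chi)-\sum_\rho\frac{\Phi(\LL(\rho-s))}{\rho-s}+1_{q=1}\frac{\Phi(\LL(1-s))}{1-s}, \]
where $\rho$ runs over all zeros, trivial ones included.

Integrate over $\frac12\le\sigma<\infty$. The pole and the trivial zeros contribute $O(1)$. A non-trivial zero, with $\xi=\LL(\gamma-\tau)$, contributes
\[ \ll\frac1{(1+|\xi|)^2}\int_0^\infty\frac{e^{-a/8}}{|\xi|+a}\,da\ll\log(1+\xi^{-2}). \]
Therefore
\[ \log|Z(\tau,\chi)|=\Re\sum_{n\ge2}\frac{\Lambda(n)\chi(n)\phi(x_n)}{n^{1/2+i\tau}\log n}+O\Bigl(1+\sum_\gamma\log\Bigl(1+\frac1{\LL^2(\gamma-\tau)^2}\Bigr)\Bigr). \]

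Take $\tau=t+v$. There are $O(H\LL)$ ordinates within distance $2$ of $[T,T+H]$, and the term of each has integral $2\pi/\LL$ over $\RR$. The other zeros contribute $O(1/\LL)$ pointwise. So the error term has bounded mean.

Finally, the sum over $n$ differs from $\sum_{p\le y}\chi(p)p^{-1/2-it}$ by a Dirichlet polynomial in $t$ of length at most $Q^{1/4}\le H$. By \eqref{eq:mv}, its mean square is
\[ \ll\sum_{p\le y}\frac{(v\log p)^2}p+\sum_{y<p\le Q}\frac1p+1\ll\log\log\log T.\qedhere \]
\end{proof}

\end{document}
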